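\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\M}{{\mathbf M}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global $\bar\partial_{\mathbf M}$-homotopy by Gaussian averaging]
{Global $\bar\partial_{\mathbf M}$-homotopy by Gaussian averaging\\
for a family of compact $q$-pseudoconcave CR manifolds}
\author{Claude}
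\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a holomorphic vector bundle has no cohomology in some degree
$1\le r<q$ on a compact, generic, $q$-pseudoconcave submanifold $\M_0$ of a
complex manifold. We give a short, self-contained proof of Polyakov's theorem
that all submanifolds near $\M_0$ carry a global homotopy formula in degree $r$
with uniform $C^k$ estimates. The proof does not need his regularity condition on
the Levi form, and the estimates lose no derivative.
\end{abstract}

\maketitle

\section{Introduction.}\label{Introduction}

Throughout, $\G$ is a complex manifold of dimension $n$, $\B$ is a holomorphic
vector bundle on $\G$, and $\M\subset\G$ is a compact $C^p$ submanifold of real
codimension $m$. We assume that $\M$ is generic: its local defining functions
satisfy $\partial\rho_1\wedge\dots\wedge\partial\rho_m\ne0$. The bundles $T'(\M)$
and $T''(\M)$ of tangent vectors of types $(1,0)$ and $(0,1)$ then have rank
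$d=n-m$.

Polyakov \cite{P} obtained a global homotopy formula for $\db_\M$ whose $C^k$
estimates are uniform under small perturbations of $\M$. He estimates local
Cauchy--Fantappi\`e kernels of the kind used in \cite{AH}, patches them up to a
compact error, corrects the error by operators of finite rank, and compares the
resulting operators on neighboring manifolds. For one $C^\infty$ manifold,
Laurent-Thi\'ebaut and Leiterer \cite{LL} gave a global formula gaining half a
derivative. It rests on the local kernels of \cite{BL} and on an inductive
construction of finite rank corrections. Shaw and Wang \cite{SW} proved
nonisotropic H\"older and $L^p$ estimates for the Kohn Laplacian in arbitrary
codimension. Laurent-Thi\'ebaut \cite{L1,L2} applied both methods to perturbations
that preserve the complex tangent bundle. In particular, \cite[\S4]{L2} studies
the perturbed Kohn Laplacian uniformly in the perturbation. Polyakov's
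perturbations move that bundle, and with it the nonisotropic spaces.

The proof below has two steps. First we write one explicit family of averaging
operators $\bS_\e$, tending to the identity as $\e\to0$, for which
$\frac{d}{d\e}\bS_\e+2\e\bS_\e\Box_\M$ is again a bounded family of averages.
Integration in $\e$ gives a single identity that contains the regularity, the $C^k$
estimates and the compactness that we need, uniformly in $\M$. Then we invert
$\Box_\M$ in $L^2$ and take $\db_\M^*\Box_\M^{-1}$ and $\Box_\M^{-1}\db_\M^*$ as
homotopy operators. An average is estimated by differentiating under the integral
sign. So we need no barrier functions, estimates of singular kernels, subelliptic
estimates, nonisotropic spaces or finite rank corrections, and we never compare
integral operators on two manifolds. No theorem on the solvability or regularity
of $\db_\M$ or $\Box_\M$ is quoted.

The ingredients have a long history. Solving $\db_\M$ through $\Box_\M$ is Kohn's
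method \cite{K}. Freezing $\Box_\M$ to a nilpotent model is due to Folland and
Stein \cite{FS} and Rothschild and Stein \cite{RS}; Beals, Greiner and Stanton
\cite{BGS} treated the heat equation in this way in codimension one. The spectrum
of the model is in \cite{PR}, and Boggess and Raich \cite{BR} computed its heat
kernel from Mehler's formula. The Neumann series in Section~\ref{Estimates} is
E.~E.~Levi's parametrix method, and Lemma~\ref{Stability} is a semicontinuity
argument in the spirit of \cite{KS}. Our contribution is to arrange these ideas so
that the whole theorem, for finitely smooth and varying $\M$, follows from
elementary bounds on averages.

To state the result, let $T^c(\M)$ be the real part of $T'(\M)\oplus T''(\M)$. One
calls $\M$ \emph{$q$-pseudoconcave} if, for each nonzero real covector $\xi$
annihilating $T^c(\M)$, the Levi form $L\mapsto i\xi([L,\bar L])$ on $T'(\M)$ has
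at least $q$ negative eigenvalues. We write $C^k_{(0,r)}(\M)$ for the $C^k$
sections of $\Lambda^rT''(\M)^*\otimes\B$, and $|\cdot|_k$ for their norm. As in
\cite{P}, $H^r(\M,\B|_\M)=0$ means that each $\db_\M$-closed form in
$C^k_{(0,r)}(\M)$, $k\geq1$, belongs to $\db_\M C^k_{(0,r-1)}(\M)$.

Fix a $C^p$ embedding $\E_0:\mathbb M\to\M_0\subset\G$. For a nearby embedding
$\E:\mathbb M\to\M$, let $|\E|_p$ be the $C^p$ distance from $\E_0\circ\E^{-1}$ to
the identity, measured in finitely many fixed charts of $\G$. By the inverse
function theorem, $|\E|_p\to0$ is equivalent to $\E\to\E_0$ in $C^p$.

\begin{theorem}\label{Main}
Let $\M_0\subset\G$ be compact, generic, $q$-pseudoconcave and of class $C^p$,
$p\ge8$. Suppose that $H^r(\M_0,\B|_{\M_0})=0$ for some $1\le r\le q-1$. There are
$C,\delta>0$ with the following property. For every $C^p$ embedding
$\E:\mathbb M\to\M\subset\G$ with $|\E|_p<\delta$ there are linear operators
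\[
\bQ^j_\M:C^0_{(0,j)}(\M)\to C^0_{(0,j-1)}(\M),\qquad j=r,\ r+1,
\]
which take $C^k$ forms to $C^k$ forms for $0\le k\le p-6$, with
\begin{equation}\label{MainEstimate}
|\bQ^j_\M h|_k\le C|h|_k,
\end{equation}
and which satisfy, for every $h\in C^1_{(0,r)}(\M)$,
\begin{equation}\label{MainFormula}
h=\db_\M\bQ^r_\M h+\bQ^{r+1}_\M\db_\M h .
\end{equation}
\end{theorem}

This contains Theorem~1 of \cite{P}. There $\M_0$ is also assumed \emph{regular},
meaning that negative subspaces of the Levi form can be chosen smoothly, and the
estimate is $|\bQ^j_\M h|_{k-1}\le C|h|_k$ for $1\le k\le p-7$, a range which is
empty unless $p\ge8$. The local tame estimates of \cite{P} are a separate result,
which we do not discuss.

\section{Construction of the averaging operators.}\label{Construction}

We transport everything to $\mathbb M$ by $\E$. Fix a compatible smooth structure
and a smooth positive density on $\mathbb M$, and hermitian metrics on $\G$ and
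$\B$. They define the $L^2$ product $(\cdot,\cdot)$ of forms, its norm
$\|\cdot\|$, the formal adjoint $\db^*$ of $\db=\db_\M$, and
$\Box=\Box_\M=\db\db^*+\db^*\db$. For $L^2$ forms $u,f,g$, the equation
$\Box u=f+\db^*g$ means
\[
(u,\Box\phi)=(f,\phi)+(g,\db\phi)\qquad\text{for all $C^2$ forms }\phi .
\]
We always assume $|\E|_p<\delta$, and we decrease $\delta$ finitely many times.
\emph{All constants and bounds are independent of $\M$.}

This section and the next prove the following proposition. It makes no assumption
on cohomology.

\begin{proposition}\label{Decomposition}
Let $\M_0$ be $q$-pseudoconcave and $0\le r<q$. There are linear operators
$\bP_\M$ and $\bT_\M$ such that every $u\in L^2_{(0,r)}(\M)$ with
$\Box u=f+\db^*g$ and $f,g\in L^2$ satisfies
\[
u=\bP_\M(f,g)+\bT_\M u .
\]
The operator $\bP_\M$ is uniformly bounded from $L^2$ to $L^2$, and from $C^k$ to
$C^k$ for $0\le k\le p-6$. The operator $\bT_\M$ is uniformly bounded from $L^2$
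to $C^{p-6}$.
\end{proposition}

Cover $\mathbb M$ by finitely many small coordinate balls
$V_\iota\Subset U_\iota$, and take a smooth partition of unity
$\{\vartheta_\iota\}$ subordinate to $\{V_\iota\}$. We work in one chart and omit
$\iota$. By genericity, $T''(\M)$ is the kernel of the surjective map
$(d\E)^{1,0}$. Projecting a frame of $T''(\M_0)$ onto this kernel and
orthonormalizing, we get near $\overline U$ a unitary frame
\[
\bar L_j=X_j+iX_{d+j},\qquad j=1,\dots,d,
\]
where the real fields $X_a\in C^{p-1}$ depend continuously on $\E\in C^p$.
Complete them to a frame of $T\mathbb M$ by fixed smooth fields
$X_{2d+1},\dots,X_{2d+m}$, and pull back a fixed smooth unitary frame of $\B$.
Forms now become vector functions. The transition matrices between charts are
unitary and depend continuously on $\E$ in the $C^{p-1}$ norm. Up to uniform
equivalence, $|\cdot|_k$ is the $C^k$ norm of these vector functions.

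Let $e_j$ be exterior multiplication by the $j$-th element of the coframe dual to
$\bar L_1,\dots,\bar L_d$. These are constant matrices, and
$e_je_l^*+e_l^*e_j=\delta_{jl}$. Up to terms of order zero, which depend
continuously on $\E$ in the $C^{p-2}$ norm, $\db=\sum e_j\bar L_j$ and
$\db^*=-\sum e_j^*L_j$. Call an operator $D=\sum_{a\le2d}b_aX_a+b_0$
\emph{horizontal} if its matrix coefficients are bounded in $C^{p-3}$. Then
$\db^*$ is horizontal, and $\Box=\Gamma(X)+D$ with $D$ horizontal and
\begin{equation}\label{Gamma}
\begin{split}
\Gamma(X)&=-\sum_{j,l}\bigl(e_je_l^*\,\bar L_jL_l+e_l^*e_j\,L_l\bar L_j\bigr)\\
&=-\sum_{a\le2d}X_a^2+\frac12\sum_{j,l}[e_j,e_l^*]\,[L_l,\bar L_j].
\end{split}
\end{equation}

We freeze this operator at $x\in\overline V$. For $a,b\le2d$ write
$[X_a,X_b]\equiv\sum_\mu c_{ab}^\mu X_{2d+\mu}$ modulo $T^c(\M)$. In the variables
$w=(y,t)\in\R^{2d}\times\R^m$ put
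\[
Y_a=\partial_{y_a}-\frac12\sum_{b,\mu}c^\mu_{ab}(x)\,y_b\,\partial_{t_\mu},
\qquad\text{so that}\qquad
[Y_a,Y_b]=\sum_\mu c_{ab}^\mu(x)\,\partial_{t_\mu}.
\]
Let $\Gamma(Y)$ be \eqref{Gamma} with $Y_a$ in place of $X_a$. Identify
$\xi\in\R^m$ with the covector at $x$ that annihilates $T^c(\M)$ and takes the
value $\xi_\mu$ on $X_{2d+\mu}$. The Fourier transform
$\hat\phi(y,\xi)=\int e^{-it\cdot\xi}\phi(y,t)\,dt$ turns $\Gamma(Y)$ into
\begin{equation}\label{Model}
-\sum_{a\le2d}\bigl(\partial_{y_a}-\tfrac12(Hy)_a\bigr)^2+\Omega,
\end{equation}
where
\[
H_{ab}=i\xi([X_a,X_b]),\qquad
\Omega=\frac12\sum_{j,l}i\xi([L_l,\bar L_j])\,[e_j,e_l^*].
\]
Both matrices are hermitian and linear in $\xi$, with coefficients bounded in
$C^{p-2}$ as functions of $x$. The matrix $H$ is also antisymmetric.
Pseudoconcavity enters only through the next lemma, in which $|H|=(H^2)^{1/2}$.

\begin{lemma}\label{Gap}
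There is $\kappa>0$ such that $\frac12\tr|H|+\Omega\ge\kappa|\xi|$ on forms of
degree $r<q$, for all $x\in\overline V$ and $\xi\in\R^m$.
\end{lemma}

\begin{proof}
By homogeneity, continuity and compactness, it suffices to prove strict positivity
for $\M=\M_0$, fixed $x$ and fixed $\xi\ne0$. A constant unitary change of the
$L_j$ conjugates $H$ and $\Omega$. So we may assume that
$i\xi([L_l,\bar L_j])=\lambda_j\delta_{jl}$. Integrability of $T'(\M)$ gives
$\xi([L_j,L_l])=0$. The vectors $L_j/\sqrt2$, $\bar L_j/\sqrt2$ come from the
$X_a$ by a unitary matrix, and they diagonalize the form $i\xi([Z,\bar W])$.
Hence the eigenvalues of $H$ are $\pm\lambda_j/2$, and $\tr|H|=\sum|\lambda_j|$.

On the basis form with multiindex $J$, $[e_j,e_j^*]$ equals $1$ if $j\in J$ and
$-1$ otherwise. So $\frac12\tr|H|+\Omega$ acts on this form by
\[
\frac12\sum_{j\in J}(|\lambda_j|+\lambda_j)
+\frac12\sum_{j\notin J}(|\lambda_j|-\lambda_j).
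\]
Since $|J|=r<q$, some negative $\lambda_j$ has $j\notin J$, and the sum is
positive.
\end{proof}

Put $w_\e=(\e y,\e^2t)$ and $\phi_\e(w)=\phi(w_\e)$. Call a function \emph{rapidly
decreasing} if it is continuous and is $O((1+|w|)^{-N})$ for every $N$, uniformly
in its other variables.

\begin{lemma}\label{Kernel}
There is a matrix function $\K(x,w)$ whose derivatives of order at most $p-2$ are
rapidly decreasing, such that $\int\K(x,w)\,dw=I$ and
\begin{equation}\label{Heat}
\frac d{d\e}\int\K\,\phi_\e\,dw=-\frac2\e\int\K\;\Gamma(Y)(\phi_\e)\,dw
\end{equation}
for all $\e>0$ and all compactly supported $C^2$ vector functions $\phi$.
\end{lemma}

\begin{proof}
We use Mehler's Gaussian
\[
\gamma_s(y,\xi)=\det\Bigl(\frac{H}{4\pi\sinh sH}\Bigr)^{1/2}
e^{-y\cdot Fy/4}\,e^{-s\Omega},\qquad F=H\coth sH,\quad s>0.
\]
The functions of $H$ here are even and have removable singularities at $0$. Thus
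$F$ is real, symmetric and commutes with $H$, and $\partial_sF=H^2-F^2$. Since
$(\partial_y+\frac12Hy)\gamma_s=-\frac12(F-H)y\,\gamma_s$ and $H$ is
antisymmetric, we have
\begin{equation}\label{Mehler}
\sum_a\bigl(\partial_{y_a}+\tfrac12(Hy)_a\bigr)^2\gamma_s
=\bigl(-\tfrac12\tr F+\tfrac14\,y\cdot(F^2-H^2)y\bigr)\gamma_s
=\partial_s\gamma_s+\gamma_s\Omega .
\end{equation}

To see that $\gamma_1$ decays, write $\gamma_1=e^{-\Phi}$ with
\[
\Phi=\tfrac12\tr f_1(H)+\tfrac14\,y\cdot f_2(H)y+\Omega,\qquad
f_1(z)=\log\frac{4\pi\sinh z}{z},\quad f_2(z)=z\coth z .
\]
For real $z$ we have $f_1(z)\ge|z|-\log(1+|z|)$ and $f_2(z)\ge1$. By
Lemma~\ref{Gap}, the hermitian matrix $\Phi$ satisfies
$\Phi\ge\frac14|y|^2+\frac\kappa2|\xi|-C$. Both $f_1$ and $f_2$ are holomorphic,
with at most linear growth, in the strip $|\operatorname{Im}z|\le1$. Express
$f_j(H)$ by Cauchy's formula over the boundary of the rectangle
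$|\operatorname{Re}z|\le\|H\|+1$, $|\operatorname{Im}z|\le1$, where the resolvent
of $H$ has norm at most one. This shows that every derivative of $\Phi$ in
$(x,y,\xi)$, of order at most $p-2$ in $x$, is polynomially bounded in $(y,\xi)$.
Now iterate the formula
\[
\partial e^{-\Phi}=-\int_0^1e^{-\sigma\Phi}(\partial\Phi)e^{-(1-\sigma)\Phi}\,d\sigma .
\]
It bounds the same derivatives of $\gamma_1$ by a polynomial times
$e^{-|y|^2/4-\kappa|\xi|/2}$. Therefore
\[
\K(x,y,t)=(2\pi)^{-m}\int e^{-it\cdot\xi}\gamma_1(y,\xi)\,d\xi
\]
has the stated decay, and
$\int\K\,dw=\int\gamma_1(y,0)\,dy=(4\pi)^{-d}\int e^{-|y|^2/4}dy\;I=I$.

By approximation, it suffices to prove \eqref{Heat} for smooth $\phi$. The scaling
$\gamma_s(y,\xi)=s^{-d}\gamma_1(y/\sqrt s,s\xi)$ gives
\[
\int\K\,\phi_\e\,dw=(2\pi)^{-m}\iint\gamma_{\e^2}\,\hat\phi\;dy\,d\xi .
\]
Differentiate in $\e$, use \eqref{Mehler}, and integrate by parts in $y$. By
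\eqref{Model} the result is $-2\e\int\K\,(\Gamma(Y)\phi)_\e\,dw$. This is
\eqref{Heat}, because $Y_a(\phi_\e)=\e(Y_a\phi)_\e$.
\end{proof}

We carry $\K$ to the manifold by the second order Taylor polynomial of the
exponential map of the frame. With $\nabla$ the Euclidean derivative in the chart,
set
\[
\psi(x,w)=x+\sum_aw_aX_a(x)+\frac12\sum_{a,b}w_aw_b\,(\nabla_{X_a}X_b)(x),
\]
where $a,b$ run from $1$ to $2d+m$. This is a polynomial in $w$ with coefficients
bounded in $C^{p-2}$. We have $\partial_x\psi(x,0)=I$, and $\partial_w\psi(x,0)$
is the matrix of the frame. So for a small fixed $\alpha>0$, $\psi$ maps
$\overline V\times\{|w|\le\alpha\}$ into $U$, and it is a diffeomorphism onto its
image in each of $x$ and $w$ separately, with Jacobians bounded away from zero.
Choose $\chi\in C_0^\infty(\{|w|<\alpha\})$ with $\chi(0)=1$. For $0<\e\le1$ let
$\bS_\e$ be the sum over the charts of the operators
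\begin{equation}\label{S}
S_\e u(x)=\vartheta(x)\int\K(x,w)\,\chi(w_\e)\,u\bigl(\psi(x,w_\e)\bigr)\,dw .
\end{equation}

\section{Estimates for $\bS_\e$.}\label{Estimates}

By an \emph{averaging family} we mean a sum over the charts of operators
\begin{equation}\label{Average}
u\longmapsto\int a(x,w,\e)\,u\bigl(\psi(x,w_\e)\bigr)\,dw,\qquad0<\e\le1 .
\end{equation}
Here the matrix $a$ vanishes unless $x\in\supp\vartheta$ and $w_\e\in\supp\chi$,
and its derivatives in $(x,w)$ of order at most $p-6$ are rapidly decreasing,
uniformly in $\e$. For example, $\bS_\e$ is an averaging family.

\begin{lemma}\label{Bounded}
An averaging family is bounded on $L^2$ and on $C^k$, $0\le k\le p-6$, uniformly
in $\e$. For $\e\ge\eta>0$ its integral kernels are bounded in $C^{p-6}$ by a
constant $C(\eta)$. Moreover, for $u\in L^2$ we have $\bS_\e u\to u$ in $L^2$ as
$\e\to0$.
\end{lemma}

\begin{proof}
For the $C^k$ bound, differentiate \eqref{Average} under the integral sign. The
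$x$-derivatives of $\psi(x,w_\e)$ are bounded because $|w_\e|\le\alpha$. For the
$L^2$ bound, use Minkowski's inequality and the substitution
$x\mapsto\psi(x,w_\e)$. For the kernel, use the substitution
$w\mapsto\psi(x,w_\e)$. If $u$ is continuous, then $\bS_\e u\to u$ uniformly, since
$\int\K\,dw=I$ and $\sum\vartheta_\iota=1$. The case $u\in L^2$ follows by density.
\end{proof}

\begin{lemma}\label{Error}
On $C^2$ forms, each of
\[
\e\,\bS_\e\db^*\qquad\text{and}\qquad
\bA_\e=\frac d{d\e}\bS_\e+2\e\,\bS_\e\Box
\]
coincides with an averaging family.
\end{lemma}

\begin{proof}
Work in one chart, on the set $x\in\overline V$, $|w_\e|\le\alpha$. Call a
differential operator in $w$ of order at most one \emph{tempered} if the
$(x,w)$-derivatives of its coefficients up to order $p-4$ are continuous and
polynomially bounded in $w$, uniformly in $x$ and $\e$. The fields $Y_a$ are
tempered.

The definition of $\psi$ gives
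\[
X_a(\psi(x,w))-\partial_{w_a}\psi(x,w)=-\frac12\sum_bw_b\,[X_a,X_b](x)+O(|w|^2).
\]
Apply $(\partial_w\psi)^{-1}$, which at $w=0$ sends $X_b(x)$ to $\partial_{w_b}$.
We find that for $a\le2d$ the field $X_a$, in the coordinates $w$, is
\[
Y_a+\sum_b\beta_b(x,w)\,\partial_{y_b}
+\sum_\mu\bigl(\beta'_\mu(x,t)+\beta''_\mu(x,w)\bigr)\partial_{t_\mu}.
\]
The coefficients are bounded in $C^{p-2}$, with $\beta=O(|w|)$, $\beta'$ linear in
$t$, and $\beta''=O(|w|^2)$. Put $v(w)=u(\psi(x,w_\e))$. By the chain rule,
\begin{equation}\label{Rescale}
\e\,(X_au)\bigl(\psi(x,w_\e)\bigr)=(Y_a+\e Z_a)v(w),
\end{equation}
where
\[
Z_a=\sum_b\e^{-1}\beta_b(x,w_\e)\,\partial_{y_b}
+\sum_\mu\bigl(\beta'_\mu(x,t)+\e^{-2}\beta''_\mu(x,w_\e)\bigr)\partial_{t_\mu}.
\]
By Taylor's formula, $\beta$ and $\beta''$ are combinations of monomials in $w$ of
degrees one and two respectively, with coefficients bounded in $C^{p-4}$. So the
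negative powers of $\e$ cancel, and $Z_a$ is tempered.

For horizontal $D$, \eqref{Rescale} shows that $\e(Du)(\psi(x,w_\e))$ is a
tempered operator applied to $v$. Insert this in \eqref{S} with $D=\db^*$ and
integrate by parts once in $w$. This proves the first assertion.

For the second, apply \eqref{Rescale} twice to $\Box=\Gamma(X)+D$. Since
$Y_a(\chi_\e)=\e(Y_a\chi)_\e$, commuting $\chi_\e$ past $\Gamma(Y)$ also produces
only terms with a factor $\e$. Hence
\[
\e^2\chi_\e\cdot(\Box u)\bigl(\psi(x,w_\e)\bigr)=\Gamma(Y)(\chi_\e v)+\e\,Wv .
\]
Here $W$ is a finite sum of products of two tempered operators, and the left
factor of each product vanishes unless $w_\e\in\supp\chi$. Multiply by
$2\e^{-1}\vartheta\K$ and integrate in $w$. By \eqref{Heat}, applied to
$\phi(w)=\chi(w)u(\psi(x,w))$, we get
\[
2\e\,S_\e\Box u=-\frac d{d\e}S_\e u+2\vartheta\int\K\,Wv\,dw .
\]
Two integrations by parts bring the last term to the form \eqref{Average}. They
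use two of the $p-4$ derivatives of the coefficients and leave $p-6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Decomposition}]
For $u\in C^2$ and $0<\eta<\tau\le1$, the definition of $\bA_\e$ gives
\[
\bS_\tau u-\bS_\eta u=\int_\eta^\tau\bigl(\bA_\e u-2\e\,\bS_\e\Box u\bigr)\,d\e .
\]
For $\e\ge\eta$ the kernels of $\bS_\e$ are bounded in $C^2$, so $\Box$ and
$\db^*$ can be moved onto them. By density, the identity and the representations
of Lemma~\ref{Error} therefore extend to $L^2$ forms, with $\Box$ and $\db^*$ taken
in the weak sense. Suppose that $\Box u=f+\db^*g$, and let $\eta\to0$.
Lemmas~\ref{Bounded} and~\ref{Error} give
\begin{equation}\label{Identity}
(I+\bR)u=\bS_\tau u+2\int_0^\tau\bigl(\e\,\bS_\e f+\e\,\bS_\e\db^*g\bigr)\,d\e,
\qquad\bR=\int_0^\tau\bA_\e\,d\e .
\end{equation}
By the same lemmas, both integrals define operators of norm at most $C\tau$ on
$L^2$ and on $C^0,\dots,C^{p-6}$. Fix $\tau$, independent of $\M$, with
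$C\tau\le\frac12$. The series $\sum(-\bR)^j$ then inverts $I+\bR$ on all these
spaces simultaneously, with norm at most $2$. Put $\bT_\M=(I+\bR)^{-1}\bS_\tau$,
and let $\bP_\M(f,g)$ be $(I+\bR)^{-1}$ applied to the term containing $f$ and
$g$. The bound for $\bT_\M$ follows from the kernel bound in Lemma~\ref{Bounded}.
\end{proof}

\section{Homotopy formula.}\label{Homotopy}

From now on $r$ is the degree in Theorem~\ref{Main}. The hypothesis on cohomology
is used only in the following lemma.

\begin{lemma}\label{Stability}
There are $C,\delta>0$ such that $\|u\|\le C\|f\|$ whenever $|\E|_p<\delta$,
$u,f\in L^2_{(0,r)}(\M)$ and $\Box_\M u=f$.
\end{lemma}

\begin{proof}
Otherwise there are embeddings $\E_\nu\to\E_0$ in $C^p$ and forms with
$\Box_{\M_\nu}u_\nu=f_\nu$, $\|u_\nu\|=1$ and $\|f_\nu\|\to0$. By
Proposition~\ref{Decomposition}, $u_\nu$ is the sum of a term tending to zero in
$L^2$ and a term bounded in $C^1$. By the Arzel\`a--Ascoli theorem, the components
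of a subsequence converge in $L^2$ in every chart. The transition matrices and the
coefficients of $\Box_{\M_\nu}$ converge uniformly to those of $\M_0$. So the
limit is a form $u$ on $\M_0$ with $\|u\|=1$ and $\Box_{\M_0}u=0$.

Proposition~\ref{Decomposition} gives $u=\bT_{\M_0}u\in C^2$. Hence
$\|\db u\|^2+\|\db^*u\|^2=(\Box u,u)=0$ on $\M_0$. By hypothesis $u=\db g$ for
some $g\in C^1$. Then $\|u\|^2=(\db^*u,g)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For $\phi\in C^2_{(0,r)}(\M)$, Lemma~\ref{Stability} and the equality
$\|\db\phi\|^2+\|\db^*\phi\|^2=(\Box\phi,\phi)$ give
\begin{equation}\label{Ltwo}
\|\phi\|+\|\db\phi\|+\|\db^*\phi\|\le C\|\Box\phi\| .
\end{equation}
Let $f\in L^2_{(0,r)}$ and $g\in L^2_{(0,r+1)}$. By \eqref{Ltwo},
$\Box\phi\mapsto(f,\phi)+(g,\db\phi)$ is a well defined bounded antilinear
functional on a subspace of $L^2$. The Riesz representation theorem gives a
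solution of $\Box u=f+\db^*g$ with $\|u\|\le C(\|f\|+\|g\|)$. It is unique by
Lemma~\ref{Stability}, so it has the form
\[
u=\bN f+\bQ^{r+1}_\M g
\]
with linear operators $\bN$ and $\bQ_\M^{r+1}$. By
Proposition~\ref{Decomposition}, both are uniformly bounded from $C^k$ to $C^k$
for $0\le k\le p-6$. This proves \eqref{MainEstimate} for $j=r+1$.

For $f\in C^2$ we have $\bN f\in C^2$, and we put $\bQ^r_\M f=\db^*\bN f$. By
\eqref{Ltwo}, $\|\bQ^r_\M f\|\le C\|f\|$, so $\bQ^r_\M$ extends to $L^2$. For
$\phi\in C^3_{(0,r-1)}(\M)$ we have
\[
(\bQ^r_\M f,\Box\phi)=(\bN f,\db\,\Box\phi)=(\bN f,\Box\,\db\phi)=(f,\db\phi).
\]
By density in $f$ and $\phi$, $\Box\bQ^r_\M f=\db^*f$ for all $f\in L^2$.
Proposition~\ref{Decomposition} in degree $r-1$ now proves \eqref{MainEstimate}
for $j=r$.

Finally, let $h\in C^2_{(0,r)}(\M)$ and put
$v=h-\db\bQ^r_\M h=\db^*\db\bN h$. For $\phi\in C^4_{(0,r)}(\M)$,
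\[
(v,\Box\phi)=(\bN h,\db^*\db\,\Box\phi)=(\bN h,\Box\,\db^*\db\phi)
=(h,\db^*\db\phi)=(\db h,\db\phi).
\]
By density in $\phi$, $\Box v=\db^*(\db h)$. Uniqueness gives
$v=\bQ^{r+1}_\M\db h$, which is \eqref{MainFormula}. For $h\in C^1$, approximate
$h$ in $C^1$ by $C^2$ forms and use \eqref{MainEstimate} with $k=0,1$.
\end{proof}

The proof uses $\Box$ only in degrees $r-1$ and $r$. This is why it covers
$r=q-1$, where Lemma~\ref{Gap} may fail in degree $r+1$.

\end{document}
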